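\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\non}{\mathrm{non}\text{-}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\font\cyr=wncyr10 \newcommand{\Sha}{\hbox{\cyr X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
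\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of Qin's theorem on\\ the Brauer groups of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth variety fibered over a curve over a finitely generated field, Qin compared the geometric Brauer groups of the total space and of the generic fiber with a Tate-Shafarevich group. We give a shorter proof of his theorem in full. It uses the Kummer sequence over an affine base, one curve in the generic fiber, and one finiteness statement for $H^1$, which we prove and apply three times.
\end{abstract}

\section{Introduction}

We write $\Br(S)=H^2_{\mathrm{et}}(S,\GG_m)$. When $S$ is regular, integral and noetherian, this is a torsion group which embeds in the Brauer group of the function field of $S$.

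Consider a smooth projective surface over a finite field, fibered over a curve. A theorem of Artin and Grothendieck \cite[\S4]{Gro} identifies its Brauer group, up to finite groups, with the Tate-Shafarevich group of the Jacobian of the generic fiber. For fibers of higher dimension, the geometric Brauer group of the generic fiber enters as a third term. Geisser \cite{Gei} studied this situation over finite fields by means of \'etale motivic cohomology. Qin \cite{Qin1} placed the three groups in an exact sequence over any finitely generated field, and recovered from it the reduction of the Tate conjecture for divisors to prime fields. Later work treats arithmetic bases \cite{Qin2} and bases of higher dimension \cite{EKQ}.

The purpose of this paper is to give a simpler proof of Qin's theorem, with the same hypotheses and the same conclusion.

\subsection{Main result}

Let $F^s$ be a separable closure of a field $F$, and put $G_F=\Gal(F^s/F)$. The prime-to-$p$ part of a torsion group $M$ is written $M(\non p)$; it is all of $M$ if $p=0$. Following \cite{Qin1}, we call two abelian groups \emph{almost isomorphic} if they become isomorphic after passing to subgroups of finite index and dividing by finite subgroups. A sequence $0\to H\to M\to N\to0$ is \emph{exact up to finite groups} if $M\to N$ has finite cokernel and its kernel is almost isomorphic to $H$.

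\begin{thm}[{Qin \cite[Thm. 1.1]{Qin1}}]\label{main}
Fix a finitely generated field $k$ of characteristic $p\geq0$ and a flat morphism $\pi:\CX\to C$ of smooth geometrically connected $k$-varieties, where $C$ is a projective curve. Suppose that the generic fiber $X$ is smooth, projective and geometrically connected over $K=k(C)$. Put $K'=Kk^s$, let $P$ be the abelian variety $\Pic^0_{X/K,\red}$, and set
$$\Sha_{K'}(P)=\Ker\Big(H^1(K',P)\lra\prod_{v\in|C_{k^s}|}H^1(K_v^{sh},P)\Big).$$
Here $v$ runs over the closed points of $C_{k^s}$, and $K_v^{sh}$ is the fraction field of the strict henselization at $v$. Then the sequence
$$0\to\Sha_{K'}(P)^{G_k}(\non p)\to\Br(\CX_{k^s})^{G_k}(\non p)\to\Br(X_{K^s})^{G_K}(\non p)\to0$$
is exact up to finite groups.
\end{thm}

\subsection{Sketch of the proof of Theorem \ref{main}}

The proof in \cite{Qin1} bounds the differentials of the Leray spectral sequence for $\GG_m$ over $k$. We use roots of unity instead, over an \emph{affine} curve $U_{k^s}\subset C_{k^s}$. That spectral sequence has no differentials. Put $\CV=\pi^{-1}(U)$ and $\Lambda=(\QQ/\ZZ)(\non p)$. The Kummer sequence then yields the desired sequence over $k^s$, apart from three error terms. The main observation is that, on Galois invariant classes, all three are controlled by groups of the form
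$$H^1(Z_{F^s},\Lambda)^{G_F},$$
with $Z$ a regular variety over a finitely generated field $F$. Such a group has finite exponent (Proposition \ref{KL}). The three terms are as follows.
\begin{itemize}
\item[(i)] The difference between $\Br(\CX_{k^s})$ and $\Br(\CV_{k^s})$. Here $Z$ is the regular locus of the deleted fibers.
\item[(ii)] The local conditions defining $\Sha_{K'}(P)$ at the deleted points. Here $Z$ is the identity component of the special fiber of a N\'eron model.
\item[(iii)] The obstruction to lifting a class of $\Br(X_{K^s})^{G_K}$ to $\Br(\CV_{k^s})$, which comes from the N\'eron-Severi group. Here $Z$ is a finite \'etale cover of $U$.
\end{itemize}
It remains to make the lifts in (iii) invariant under $G_k$. Since the N\'eron-Severi group has already been dealt with, restriction to a single curve in $X$ is enough for this.

\begin{rem}
Several steps of \cite{Qin1} disappear. We do not compute $R^1\pi_*\GG_m$ or $R^2\pi_*\GG_m$, and we do not reduce to the case where $X$ has a rational point. We do not use Artin's vanishing theorem for Brauer groups of relative curves, resolution of singularities of surfaces, or alterations. Nor do we use Yuan's splitting of $\Pic(X_{K^s})$ by a family of curves \cite{Yua}, which rests on the Hodge index theorem. In exchange we use the existence of N\'eron models and Bertini's irreducibility theorem. Qin's argument also lifts classes to the arithmetic group $\Br(\CV)$; the theorem does not ask for this, and we do not prove it.

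Another approach to such questions is Deligne's degeneration theorem, which depends on hard Lefschetz (cf. \cite{Dia,EKQ}). The version of Theorem \ref{main} in \cite[Thm. E]{EKQ} concerns rational Tate modules, one prime at a time. Our proof needs neither hard Lefschetz nor weights, and it treats all primes different from $p$ together.
\end{rem}

\begin{rem}
Proposition \ref{KL} is a form of a theorem of Katz and Lang \cite{KL}, and the Frobenius count in its proof goes back to them; see also \cite[Lem. 2.2, 2.3]{Qin1}. Its use in (i) is due to Colliot-Th\'el\`ene and Skorobogatov \cite[\S6]{CTS1} and to Qin. The local computation behind (ii) belongs to the theory of Ogg and Shafarevich (cf. \cite{Ray}). Restriction to a curve, combined with Poincar\'e reducibility, is the part of the pull-back trick of \cite{CTS1,Yua} that concerns $\Pic^0$. What we add is the use of Proposition \ref{KL} in (ii) and (iii), and the resulting argument over $k^s$.
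\end{rem}

\subsection*{Notations}

We keep the notation of Theorem \ref{main}. Cohomology is \'etale or Galois cohomology. The letter $n$ denotes a positive integer invertible in $k$. We put $\Lambda=(\QQ/\ZZ)(\non p)$ and $\mu=\varinjlim_n\mu_n$.

\emph{From now on, Brauer groups, Tate-Shafarevich groups, Galois cohomology groups of positive degree and torsion subgroups $M_\tor$ are replaced by their prime-to-$p$ parts.} All these groups are torsion, so the operation is exact and commutes with taking invariants.

For a commutative algebraic group $A$ over $F$, put $A[n]=A(F^s)[n]$, $A_\tor=\bigcup_nA[n]$ and $TA=\varprojlim_nA[n]$. Homomorphisms from profinite groups are continuous. A homomorphism of abelian groups is called an \emph{isogeny} if its kernel and cokernel have finite exponent.

\section{Preliminary results}

\subsection{Galois invariant classes in $H^1$ and in Brauer groups}

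We begin with the only statement whose proof uses that the ground field is finitely generated.

\begin{prop}\label{KL}
Let $Z$ be a regular variety over a finitely generated field $F$ of characteristic $p$. Then $h(Z/F):=H^1(Z_{F^s},\Lambda)^{G_F}$ has finite exponent.
\end{prop}

\begin{proof}
Since $Z$ is normal, $h(Z/F)$ embeds in $h(Z'/F)$ for any dense open $Z'\subseteq Z$. It also embeds in $h((Z_{F_1})_\red/F_1)$ for any finite extension $F_1/F$, because \'etale cohomology is insensitive to nilpotents and to purely inseparable extensions. Applying these two operations in turn and passing to connected components, we may assume that $Z$ is smooth, affine and geometrically connected. The case $\dim Z=0$ is trivial.

Suppose that $\dim Z\geq2$, and embed $Z$ in $\mathbb{A}^m_F$. We use Bertini's theorem \cite[Thm. 6.3]{Jou} in the following form: if a smooth geometrically connected variety of dimension $\geq2$ is unramified over $\mathbb{A}^m$, then the inverse image of the generic hyperplane is smooth and geometrically connected. Let $Z_1$ be the generic hyperplane section of $Z$, a variety over $F_1=F(t_0,\dots,t_m)$. The theorem applies to $Z$ and to every connected finite \'etale cover of $Z_{F^s}$, so each such cover stays connected over $(Z_1)_{F_1^s}$. Hence $h(Z/F)\to h(Z_1/F_1)$ is injective. By induction we may assume that $Z$ is a curve.

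After a finite extension of $F$, the curve $Z$ is the complement of a finite set $\Sigma$ of rational points in a smooth projective curve. Let $J$ be the Jacobian of the latter. There is an exact sequence of $G_F$-modules
$$0\lra\Hom(J[n],\ZZ/n)\lra H^1(Z_{F^s},\ZZ/n)\lra\bigoplus_\Sigma\Hom(\mu_n,\ZZ/n),$$
and $H^1(Z_{F^s},\Lambda)$ is the union of the middle terms. So it suffices to bound the order of the coinvariants $A[n]_{G_F}$ independently of $n$, where $A=J\times\GG_m$.

Extend $J$ to an abelian scheme over a normal integral scheme of finite type over $\ZZ$ with function field $F$, and let $\CA$ be its product with $\GG_m$. Fix a closed point $s$ of the base and a Frobenius element $\varphi\in G_F$ at $s$. If $n$ is invertible in the finite field $\kappa(s)$, then $\CA[n]$ is finite \'etale near $s$, and
$$|A[n]_{G_F}|\leq|A[n]/(\varphi-1)A[n]|=|A[n]^{\varphi}|\leq|\CA(\kappa(s))|.$$
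For $p>0$ this covers every $n$. For $p=0$, take two closed points of different residue characteristics and multiply the two bounds.
\end{proof}

\begin{cor}\label{shrink}
Let $U\subseteq C$ be dense and open, and put $\CV=\pi^{-1}(U)$. The inclusion $\Br(\CX_{k^s})^{G_k}\subseteq\Br(\CV_{k^s})^{G_k}$ is an isogeny.
\end{cor}

\begin{proof}
By flatness, $\CX-\CV$ has pure codimension $1$. Let $Z$ be the regular locus of $(\CX-\CV)_\red$. The purity theorem (cf. \cite[\S6]{Gro} or \cite[\S3.7]{CTS2}) states that the residue map gives a canonical exact sequence
$$0\lra\Br(\CX_{k^s})\lra\Br(\CV_{k^s})\lra H^1(Z_{k^s},\Lambda).$$
Take $G_k$-invariants and apply Proposition \ref{KL}.
\end{proof}

\subsection{Tate-Shafarevich groups over open curves}

In this section $A$ is any abelian variety over $K$. For $v\in|C_{k^s}|$, let $\CO$ be the local ring of $C$ at the point below $v$, and let $\kappa$ be its residue field. Then $K_v^{sh}$ is the fraction field of $\CO^{sh}$. Embed it in $K^s$ over $K'$. The inertia group $I_v=\Gal(K^s/K_v^{sh})\subseteq G_{K'}$ is normal in the decomposition group $D_v\subseteq G_K$, and $D_v/I_v=G_\kappa$.

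\begin{lem}\label{local}
For every $v\in|C_{k^s}|$,
\begin{itemize}
\item[(a)] the map $H^1(I_v,A_\tor)\to H^1(K_v^{sh},A)$ is an isomorphism;
\item[(b)] the group $H^1(K_v^{sh},A)^{D_v}$ has finite exponent.
\end{itemize}
\end{lem}

\begin{proof}
The N\'eron model $\CA$ of $A$ is a smooth commutative $\CO$-group scheme of finite type with $\CA(\CO^{sh})=A(K_v^{sh})$. Multiplication by $n$ is \'etale on $\CA$, and it is finite \'etale and surjective on the identity component $\CA^0_\kappa$ of the special fiber (cf. \cite[\S1.3, \S7.3]{BLR}). Hensel's lemma now has two consequences. First, $A[n]^{I_v}=\CA(\kappa^s)[n]$. Second, the points of $A(K_v^{sh})$ that reduce into $\CA_\kappa^0$ form an $n$-divisible subgroup. This subgroup has finite index, so $A(K_v^{sh})\otimes\Lambda=0$, and the Kummer sequence gives (a).

Let $A^t$ be the dual of $A$, and let $E$ be the identity component of the special fiber of its N\'eron model. The first consequence, applied to $A^t$, gives $(TA^t)^{I_v}=TE$, because the group of components is finite. The group $I_v$ is an extension of $\varprojlim_n\mu_n$ by a pro-$p$ group (trivial if $p=0$), so $H^1(I_v,A_\tor)=A_\tor(-1)_{I_v}$. The Weil pairing gives $A_\tor(-1)=\Hom(TA^t,\Lambda)$. We obtain $G_\kappa$-equivariant maps
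$$H^1(I_v,A_\tor)\cong\Hom((TA^t)^{I_v},\Lambda)=\Hom(TE,\Lambda)\hookrightarrow H^1(E_{\kappa^s},\Lambda).$$
The last map is injective because the connected Galois covers $n:E_{\kappa^s}\to E_{\kappa^s}$ exhibit $TE$ as a quotient of $\pi_1(E_{\kappa^s},0)$. Now (b) follows from (a) and Proposition \ref{KL} for $E/\kappa$.
\end{proof}

For a dense open $U\subseteq C$, let $\Sha_U(A)\subseteq H^1(K',A)$ be the $G_k$-module of classes that vanish in $H^1(K_v^{sh},A)$ for all $v\in|U_{k^s}|$. Thus $\Sha_C(P)=\Sha_{K'}(P)$.

\begin{prop}\label{sha}
Let $U\subseteq C$ be dense and open, and put $\Gamma=\pi_1(U_{k^s})$.
\begin{itemize}
\item[(a)] If $A_\tor$ is unramified on $U$, then $\Sha_U(A)$ is the image of the map $H^1(\Gamma,A_\tor)\to H^1(K',A)$.
\item[(b)] The inclusion $\Sha_C(A)^{G_k}\subseteq\Sha_U(A)^{G_k}$ is an isogeny.
\end{itemize}
\end{prop}

\begin{proof}
By the Kummer sequence, $H^1(K',A_\tor)\to H^1(K',A)$ is surjective. By Lemma \ref{local}(a), the inverse image of $\Sha_U(A)$ consists of the classes that vanish on $I_v$ for all $v\in|U_{k^s}|$. The kernel of $G_{K'}\to\Gamma$ acts trivially on $A_\tor$ and is topologically generated by the conjugates of these $I_v$. By inflation-restriction, the inverse image is therefore $H^1(\Gamma,A_\tor)$. This proves (a).

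The quotient in (b) embeds in the product of the groups $H^1(K_v^{sh},A)^{D_v}$ over the finitely many $v\notin U_{k^s}$. Apply Lemma \ref{local}(b).
\end{proof}

\subsection{Isogenies and cofiniteness}\label{groups}

We record two elementary facts. Let $f:M\to M'$ be an isogeny of $G_k$-modules, with kernel killed by $a>0$ and cokernel killed by $b>0$. For $y\in M'$, choose $x$ with $f(x)=by$ and set $g(y)=ax$. Then $g$ is a well-defined equivariant homomorphism, and both $gf$ and $fg$ are multiplication by $ab$. In particular, $f$ induces an isogeny on $G_k$-invariants.

A torsion group $M$ is \emph{of cofinite type} if $M[\ell]$ is finite for every prime $\ell$. This property passes to subquotients, so an isogeny between such groups has finite kernel and finite cokernel. If $S$ is a smooth variety over a separably closed field of characteristic $p$, then $\Br(S)$ is of cofinite type, since $\Br(S)[n]$ is a quotient of the finite group $H^2(S,\mu_n)$.

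\section{Proof of the main theorem}

Let $U\subset C$ be a dense \emph{affine} open subscheme such that $\CV=\pi^{-1}(U)$ is smooth and projective over $U$. Every sufficiently small $U$ will do. Put
$$\Gamma=\pi_1(U_{k^s}),\qquad B=\Br(X_{K^s}),\qquad\NS=\Pic(X_{K^s})/P(K^s).$$
The N\'eron-Severi group $\NS$ is finitely generated. The restriction map
$$\rho:\Br(\CV_{k^s})\lra B$$
is equivariant with respect to the surjection $G_K\to G_k$.

\subsection{The sequence over an affine curve}

In this section we determine the kernel of $\rho$ and lift invariant classes along $\rho$. We first define the map from the Tate-Shafarevich group.

By Tsen's theorem, $K'$ has cohomological dimension $\leq1$ at all primes different from $p$. With our convention, $H^2(K',\GG_m)=H^3(K',\GG_m)=0$. The Hochschild-Serre spectral sequence therefore gives the isomorphism in
$$\iota:H^1(K',P)\lra H^1(K',\Pic(X_{K^s}))\cong\Ker(\Br(X_{K'})\to B).$$
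The map $\iota$ is $G_k$-equivariant and functorial in $X$. Its kernel is a torsion subquotient of $\NS$, hence finite. We regard $\Br(\CV_{k^s})$ as a subgroup of $\Br(X_{K'})$.

\begin{prop}\label{affine}
The following statements hold.
\begin{itemize}
\item[(a)] The map $\iota$ restricts to an isogeny $\Sha_U(P)\to\Ker(\rho)$.
\item[(b)] There is an integer $b>0$ such that $b\cdot B^{G_K}\subseteq\rho(\Br(\CV_{k^s}))$.
\end{itemize}
\end{prop}

\begin{proof}
Put $M^q=H^q(X_{K^s},\mu)$. By smooth and proper base change, $G_K$ acts on $M^q$ through $\pi_1(U)$, and this module corresponds to the sheaf $R^q\pi_*\mu$ on $U$. Torsion sheaves on the affine curve $U_{k^s}$ have no cohomology in degrees $\geq2$ (cf. \cite[VI.4.2, VI.7.2]{Mil} for these two facts). So the Leray spectral sequence gives an exact sequence
\begin{equation}\label{leray}
0\lra H^1(\Gamma,M^1)\lra H^2(\CV_{k^s},\mu)\lra(M^2)^\Gamma\lra0.
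\end{equation}
Since $P(K^s)$ is $n$-divisible, the group $N=\Pic(X_{K^s})\otimes\Lambda$ equals $\NS\otimes\Lambda$. The Kummer sequence on $X_{K^s}$ gives $M^1=\Pic(X_{K^s})_\tor$ and an exact sequence $0\to N\to M^2\to B\to0$ of $\pi_1(U)$-modules. Comparing with the Kummer sequence on $\CV_{k^s}$, we get a commutative diagram with exact rows
$$\xymatrix@C=1.4pc{
0\ar[r]&\Pic(\CV_{k^s})\otimes\Lambda\ar[r]\ar[d]&H^2(\CV_{k^s},\mu)\ar[r]\ar@{->>}[d]&\Br(\CV_{k^s})\ar[r]\ar[d]^{\rho}&0\\
0\ar[r]&N^\Gamma\ar[r]&(M^2)^\Gamma\ar[r]&B^\Gamma\ar[r]^-{\delta}&H^1(\Gamma,N).}$$

(a) Choose a finite Galois extension $L/K'$, of degree $d$, and divisors $D_j$ on $X_L$ whose classes generate $\NS$. Any $x\in N^\Gamma$ can be written as $\sum_jD_j\otimes\lambda_j$, and then
$$dx=\sum_j\Big(\sum_{g\in\Gal(L/K')}gD_j\Big)\otimes\lambda_j.$$
Each inner sum is a divisor on $X_{K'}$, and it extends to $\CV_{k^s}$ by taking closures. Thus $d$ kills the cokernel of the left vertical map. By \eqref{leray} and the snake lemma, $d$ also kills the cokernel of $H^1(\Gamma,M^1)\to\Ker(\rho)$. Moreover $P_\tor\subseteq M^1$, and the quotient embeds in the finite group $\NS_\tor$. Hence the composite
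$$\theta:H^1(\Gamma,P_\tor)\lra H^1(\Gamma,M^1)\lra\Ker(\rho)$$
has cokernel of finite exponent.

Restriction to $X_{K'}$ and the inclusion $\mu\subset\GG_m$ map the Leray spectral sequence used in \eqref{leray} to the Hochschild-Serre spectral sequence used to define $\iota$. On the terms $E_2^{1,1}$ this is the natural map $H^1(\Gamma,M^1)\to H^1(K',\Pic(X_{K^s}))$. So $\theta$ agrees with the composite
$$H^1(\Gamma,P_\tor)\lra H^1(K',P)\stackrel{\iota}{\lra}\Br(X_{K'}).$$
By Proposition \ref{sha}(a), the image of $\theta$ is $\iota(\Sha_U(P))$. As $\iota$ has finite kernel, (a) follows.

(b) The middle vertical map in the diagram is surjective, so the image of $\rho$ is $\Ker(\delta)$. The map $\delta$ is equivariant for $\pi_1(U)/\Gamma=G_k$, so it sends $B^{G_K}$ into $H^1(\Gamma,N)^{G_k}$. It suffices to show that this group has finite exponent.

Since $\NS$ is finitely generated, $\pi_1(U)$ acts on $N$ through a finite quotient. Hence $N$ becomes a constant sheaf $\Lambda^{\oplus m}$ on some finite \'etale cover $Z\to U$. The pull-back
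$$H^1(\Gamma,N)=H^1(U_{k^s},N)\lra H^1(Z_{k^s},\Lambda)^{\oplus m}$$
is $G_k$-equivariant, and the trace shows that its kernel is killed by the degree of the cover. Proposition \ref{KL} for $Z/k$ completes the proof.
\end{proof}

\subsection{Pulling back to one curve}

In this section we make the lifts of Proposition \ref{affine}(b) invariant under $G_k$.

\begin{prop}\label{lift}
If $U$ is sufficiently small, then $\rho:\Br(\CV_{k^s})^{G_k}\to B^{G_K}$ has cokernel of finite exponent.
\end{prop}

\begin{proof}
If $\dim X=0$, then $B=0$. Otherwise, as $K$ is infinite, Bertini's theorem gives a smooth geometrically connected curve $i:Y\hookrightarrow X$ cut out by $\dim X-1$ successive smooth hyperplane sections. Take $U$ so small that the closure $\CY$ of $Y$ in $\CV$ is smooth over $U$.

Let $J$ be the Jacobian of $Y$ and $u:P\to J$ the restriction map. For a prime $\ell\neq p$, the weak Lefschetz theorem \cite[VI.7.1]{Mil} says that $H^1(X_{K^s},\mu_\ell)\to H^1(Y_{K^s},\mu_\ell)$ is injective. So $u$ is injective on $P[\ell]$, and its kernel is finite. By Poincar\'e reducibility, there is a $K$-homomorphism $w:J\to P$ such that $wu$ is multiplication by a positive integer.

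Proposition \ref{affine} applies equally to $\CY\to U$. Since $\Br(Y_{K^s})=0$ by Tsen's theorem, it shows that $\iota_Y:\Sha_U(J)\to\Br(\CY_{k^s})$ is an isogeny. By \S\ref{groups}, there is an equivariant map $g$ in the other direction such that $g\iota_Y$ is multiplication by a positive integer. Consider the $G_k$-equivariant composite
$$r:\Br(\CV_{k^s})\stackrel{i^*}{\lra}\Br(\CY_{k^s})\stackrel{g}{\lra}\Sha_U(J)\stackrel{w_*}{\lra}\Sha_U(P).$$
By functoriality $i^*\iota=\iota_Yu_*$. Hence $r\iota$ is multiplication by an integer $c>0$ on $\Sha_U(P)$.

By Proposition \ref{affine}(a), there is an integer $e>0$ with $e\cdot\Ker(\rho)\subseteq\iota(\Sha_U(P))$. Define a $G_k$-equivariant endomorphism of $\Br(\CV_{k^s})$ by
$$\phi=e\,(c-\iota r).$$
The map $c-\iota r$ kills $\iota(\Sha_U(P))$, so $\phi$ kills $\Ker(\rho)$. Also $\rho\phi=ec\,\rho$, since $\rho\iota=0$.

Now let $\beta\in B^{G_K}$. By Proposition \ref{affine}(b), $b\beta=\rho(\alpha)$ for some $\alpha\in\Br(\CV_{k^s})$. For every $\sigma\in G_k$ we have $\sigma\alpha-\alpha\in\Ker(\rho)$, and therefore $\sigma\phi(\alpha)=\phi(\alpha)$. Thus $\phi(\alpha)$ is a $G_k$-invariant class with image $ecb\,\beta$. The integer $ecb$ does not depend on $\beta$.
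\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $U$ as in Proposition \ref{lift}. The groups $\Br(\CV_{k^s})$ and $B$ are of cofinite type. So is $\Sha_U(P)$, since it maps to $\Br(\CV_{k^s})$ with finite kernel. By \S\ref{groups}, every subquotient of finite exponent of these three groups is finite.

By Corollary \ref{shrink} and Proposition \ref{lift}, the map
$$\Br(\CX_{k^s})^{G_k}\lra B^{G_K}$$
has finite cokernel. Let $R$ be its kernel. By Corollary \ref{shrink} again, $R$ has finite index in $\Ker(\rho)^{G_k}$.

Put $S=\Sha_{K'}(P)^{G_k}$. By Propositions \ref{sha}(b) and \ref{affine}(a), together with \S\ref{groups}, both maps in
$$S\hookrightarrow\Sha_U(P)^{G_k}\stackrel{\iota}{\lra}\Ker(\rho)^{G_k}$$
have finite kernel and finite cokernel. Therefore $S\cap\iota^{-1}(R)$ has finite index in $S$, and $\iota$ maps it with finite kernel onto a subgroup of finite index in $R$. So $S$ and $R$ are almost isomorphic, which proves the theorem. \qed

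\end{document}
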